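\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rad}{rad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{The Successive Minima of Lattices Arising From Rings of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\le5$, Vemulapalli counted the orders in $S_n$-fields whose successive minima have prescribed sizes, and for $n=3$ she showed that maximal orders have the same density function. We prove this for $n=4$, at every point of her polytope. For $n=5$ we show that it fails on one explicit region and holds on another. For every $n\ge7$ we show that rings of integers obey a constraint that general orders do not; the same argument disproves the conjectured description of the scrollar invariants of primitive covers of $\PP^1$. Finally, in every degree we compute the density function of rings of integers on a region of full dimension.
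\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be an order of absolute discriminant $\Delta$ in a number field of degree $n\ge3$. The complex embeddings $\sigma_1,\dots,\sigma_n$ make $R$ a lattice, with $|x|^2=\frac1n\sum_i|\sigma_i(x)|^2$. The successive minima $1=\lambda_0\le\dots\le\lambda_{n-1}$ have product $\asymp\Delta^{1/2}$, and their relative sizes are recorded by
\[
p_R=(\log_\Delta\lambda_1,\dots,\log_\Delta\lambda_{n-1}).
\]
For $p\in\RR^{n-1}$, let $N_n(p,M,X)$ be the number of isomorphism classes of orders in $S_n$-fields of degree $n$ with
\[
\Delta\le X\qquad\text{and}\qquad \max_i|\log_\Delta\lambda_i-p_i|\le M/\log X.
\]
Let $N_n^{\max}(p,M,X)$ count the maximal orders among them. The \emph{density function} of a count $N$ is the limit of $\log(N+1)/\log X$ as $X\to\infty$. Throughout, $M$ is fixed and exceeds a constant depending only on $n$, and $X$ is large.

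\begin{question}\label{q}
Do rings of integers have the same density function as arbitrary orders?
\end{question}

\subsection{History}
Almost all $S_n$-fields of degree $n\le5$ lie near $\frac1{2(n-1)}(1,\dots,1)$, by the equidistribution theorem of Bhargava and H \cite{BH}. The other points were first studied by Chiche-lapierre \cite{Ch}. Vemulapalli \cite{V} computed the density function of orders for $n=3,4,5$, keeping track of the resolvent ring as well when $n=4,5$. She sieved to maximal orders for $n=3$, where the answer to Question~\ref{q} is yes. In any degree, the limit points of $p_R$ for orders in $S_n$-fields form \emph{Lenstra's polytope} \cite{V0}
\[
\Len_n=\Big\{p:\ \textstyle\sum_ip_i=\frac12,\quad 0\le p_1\le\dots\le p_{n-1},\quad p_{i+j}\le p_i+p_j\Big\}.
\]

The geometric counterpart of a ring of integers is a smooth irreducible complex cover $\pi\colon C\to\PP^1$ of degree $n$. Its \emph{scrollar invariants} $0=e_0<e_1\le\dots\le e_{n-1}$ are defined by $\pi_*\cO_C=\bigoplus\cO(-e_i)$. A cover or field is \emph{primitive} if it has no nontrivial proper subcover or subfield. Vakil and Vemulapalli \cite[Theorem 1.4]{VV} proved that primitive covers satisfy $e_{i+j}\le e_i+e_j$. Vemulapalli conjectured that every such sequence occurs \cite[Conjecture 1.3]{VV}. This is known for $n\le5$ \cite{VV,FV}; see \cite{FV6,Re} for recent work in higher degree.

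\subsection{Overview of Results}
The answer to Question~\ref{q} is yes for $n=4$. It is no for $n=5$ in the form that records the resolvent, and no for every $n\ge7$. We also compute the density function of rings of integers on part of the polytope in each degree $n\ge5$.

\subsubsection{Sketch of proof}
In degrees $4$ and $5$ we sieve for squarefree discriminants in the skew boxes of \cite{V}. Primes up to the length of the longest side are handled by varying one coordinate. Larger primes are handled by passing to the maximal order, as in the work of Davenport--Heilbronn and Bhargava \cite{Bq,B5}. For quartic rings the two ranges just meet, and each saves a logarithm.

In higher degree we work where the short vectors of $\cO_K$ are forced to be polynomials of low degree in a single element. The successive minima then factor into local terms, which we study one place at a time.

\subsection{Results on quartic and quintic fields}
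\subsubsection{Setup}
For $n=4$ or $5$, let $N_n(p,q,M,X)$ count the pairs $(R,S)$ in which $R$ is as above and $S$ is a cubic or sextic resolvent ring of $R$ with $\max_j|\log_\Delta\lambda_j(S)-q_j|\le M/\log X$. A maximal order has a unique resolvent, so $N_n^{\max}(p,q,M,X)$ counts fields. Define \emph{weights} $w_{ij}^k$ and \emph{levels} as follows.
\[
\begin{array}{c|c|c|c|c}
n&\text{indices}&w_{ij}^k&\text{level}&\sum_jq_j\\ \hline
4&1\le i\le j\le3,\ 1\le k\le2&p_i+p_j-q_k&i+j-2k&1/2\\
5&1\le i<j\le5,\ 1\le k\le4&\frac12+p_k-q_i-q_j&k+4-i-j&3/2
\end{array}
\]
The polytope $\Poly_n(S_n)$ consists of the $(p,q)$ such that $p$ and $q$ are nonnegative and nondecreasing, $\sum p_i=\frac12$, $\sum q_j$ is as in the table, and every weight of level $0$ is nonnegative. The weights sum to $1$. Put
\[
\rho=\sum_{i<j}(p_j-p_i)+\sum_{i<j}(q_j-q_i),\qquad d(p,q)=\sum_{i,j,k}\max\{0,w_{ij}^k\}-\rho .
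\]
It is proved in \cite{V} that $N_n(p,q,M,X)\asymp X^{d(p,q)}$ on $\Poly_n(S_n)$, and that $N_n(p,q,M,X)\ll1$ elsewhere.

\subsubsection{Theorem statements}
\begin{theorem}\label{quartic}
For every $(p,q)\in\Poly_4(S_4)$, including the boundary points,
\[
N_4^{\max}(p,q,M,X)\asymp X^{d(p,q)}.
\]
The same holds if only fields of squarefree discriminant are counted.
\end{theorem}

Let $\Poly_5^{\max}$ be what remains of $\Poly_5(S_5)$ after removing the points with
\begin{equation}\label{bad}
w_{15}^1<0,\qquad w_{24}^1<0,\qquad w_{45}^4<0,\qquad w_{14}^1>0.
\end{equation}
This condition is due to Frengley and Vemulapalli \cite{FV}, who showed that the remaining points are exactly those realized by smooth quintic covers of $\PP^1$. Part (1) below is the arithmetic form of their obstruction.

\begin{theorem}\label{quintic}
Let $(p,q)\in\Poly_5(S_5)$.
\begin{enumerate}
\item If $(p,q)\notin\Poly_5^{\max}$, then $N_5^{\max}(p,q,M,X)\ll1$.
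\item If $(p,q)\in\Poly_5^{\max}$ and
\begin{equation}\label{range}
d(p,q)>4p_1-p_4+q_1+q_2,
\end{equation}
then $N_5^{\max}(p,q,M,X)\asymp X^{d(p,q)}$, and the same holds for fields of squarefree discriminant.
\end{enumerate}
\end{theorem}

For example, (1) applies at $\frac1{42}(3,4,6,8;9,11,13,14,16)$, where $d=29/42$. Part (2) applies near a path from the generic vertex to the monogenic vertex. This gives the distribution of the first minimum over its whole range.

\begin{corollary}\label{first}
Let $1/20\le\theta\le1/8$ and let $C$ be a large constant. The number of quintic $S_5$-fields with $\Delta\le X$ and $\lambda_1(\cO_K)\le CX^\theta$ is $X^{1/2+4\theta+o(1)}$.
\end{corollary}

\subsection{Results on fields of arbitrary degree}
\subsubsection{A new constraint}
\begin{theorem}\label{ineq}
Let $n\ge7$. There is a constant $C_n$ such that the ring of integers of every primitive number field of degree $n$ satisfies
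\[
\lambda_3\le C_n\lambda_1^2\qquad\text{or}\qquad\lambda_1\lambda_5\lambda_6\le C_n\lambda_2^3\lambda_3^2 .
\]
Likewise, every smooth primitive cover of $\PP^1$ of degree $n$ satisfies
\[
e_3\le2e_1\qquad\text{or}\qquad e_1+e_5+e_6\le3e_2+2e_3 .
\]
\end{theorem}

\begin{corollary}\label{fail}
Let $n\ge7$.
\begin{enumerate}
\item For all $p$ in a nonempty open subset of $\Len_n$, we have $N_n(p,M,X)\gg X^\eta$ for some $\eta>0$, while $N_n^{\max}(p,M,X)\ll1$.
\item Conjecture 1.3 of \cite{VV} is false in degree $n$: no smooth primitive cover has scrollar invariants $(4,6,9,12,\dots,3(n-1))$.
\end{enumerate}
\end{corollary}

\subsubsection{The density function near the monogenic vertex}
Call $p$ \emph{concave} if $p_{k-1}+p_{k+1}\le2p_k$ for $1\le k\le n-2$, where $p_0=0$.

\begin{theorem}\label{mono}
For every $n\ge3$, the point $\frac1{n(n-1)}(1,2,\dots,n-1)$ has a neighborhood $U$ in the hyperplane $\sum p_i=\frac12$ such that the following hold for $p\in U$.
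\begin{enumerate}
\item $N_n^{\max}(p,M,X)\le X^{1/2+p_1+p_{n-2}+o(1)}$.
\item If $p$ is concave, then $N_n^{\max}(p,M,X)=X^{1/2+p_1+p_{n-2}+o(1)}$.
\item If $n\le6$, then $p$ is a limit point of the $p_{\cO_K}$ for $S_n$-fields $K$ if and only if $p\in\Len_n$. If $n=7$, it is a limit point if and only if $p\in\Len_7$ and $p_1+p_5+p_6\le3p_2+2p_3$.
\end{enumerate}
\end{theorem}

\subsubsection{Observations}
Part (3) shows that the second inequality of Theorem~\ref{ineq} is sharp in degree $7$, and that no obstruction occurs near this vertex in lower degree.

Our quintic result is incomplete. We expect Theorem~\ref{quintic}(2) to hold without \eqref{range}, but when \eqref{range} fails our two estimates leave a range of primes uncovered. This happens, for instance, at $\frac1{10}(1,1,1,2;3,3,3,3,3)$. Without resolvents, we do not settle Question~\ref{q} for $n=5$ or $n=6$.

\section{Setup}
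The letter $\ell$ denotes a prime. Constants in counting estimates may depend on $n,p,q,M$ and $\epsilon$. An order counted by $N_n(p,M,X)$ has $\lambda_i\asymp_M\Delta^{p_i}$. Conversely, an order with $X\ll\Delta\le X$ and $\lambda_i\asymp X^{p_i}$ is counted once $M$ is large in terms of the implied constants. In our constructions those constants depend only on $n$.

Give $R/\ZZ$ the metric of the projection $x\mapsto\bar x$ orthogonal to $1$. Each nonzero class has a representative with $1\le|x|^2\le|\bar x|^2+\frac14$. Hence the successive minima of $R/\ZZ$ are comparable to $\lambda_1,\dots,\lambda_{n-1}$.

Choose independent $x_0=1,x_1,\dots,x_{n-1}\in R$ with $|x_i|=\lambda_i$, and let $F_k$ be the $\QQ$-span of $x_0,\dots,x_k$. Since $|xy|\le\sqrt n\,|x||y|$,
\begin{equation}\label{flag}
\sqrt n\,\lambda_i\lambda_j<\lambda_{k+1}\quad\Longrightarrow\quad F_iF_j\subseteq F_k .
\end{equation}
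In a primitive field we also have the inequalities of Bhargava and Lenstra (see \cite{V0}):
\begin{equation}\label{lenstra}
\lambda_{i+j}\ll_n\lambda_i\lambda_j .
\end{equation}

We use Ekedahl's sieve in the following form.

\begin{lemma}[{\cite{Ek}, \cite[Lemma 5.1]{Po}}]\label{ekedahl}
Let $F,G\in\ZZ[y_1,\dots,y_r]$ be coprime over $\QQ$. Consider the proportion of integer points in the box $|y_i|\le B_i$ at which $F$ and $G$ have a common prime factor greater than $T$. Its upper limit as $\min_iB_i\to\infty$ tends to $0$ as $T\to\infty$.
\end{lemma}

\section{Successive minima of quartic and quintic fields}

\subsection{The parametrization of quartic and quintic rings}
Let $V$ be the space with coordinates $a_{ij}^k$, indexed like the weights. For $n=4$, a point is a pair of conics $\sum a_{ij}^kz_iz_j$, and $G=\mathrm{GL}_2\times\mathrm{GL}_3$ acts. For $n=5$, a point is an alternating matrix of linear forms $l_{ij}=\sum_ka_{ij}^kz_k$, and $G=\mathrm{GL}_4\times\mathrm{GL}_5$ acts. With
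\[
r=(l_{14},l_{24},l_{34}),\qquad r'=(l_{15},l_{25},l_{35}),\qquad s=(l_{23},-l_{13},l_{12}),
\]
its five $4\times4$ Pfaffians give the quadrics
\begin{equation}\label{pf}
r\times r'=l_{45}\,s,\qquad r\cdot s=r'\cdot s=0 .
\end{equation}
Let $g_X$ be the map multiplying each $a_{ij}^k$ by $X^{w_{ij}^k}$. We need the following facts from \cite{B3,B4}; for the last two see also \cite{CE,Ca,OD}.
\begin{enumerate}
\item[(P1)] The $G(\ZZ)$-orbits on $V(\ZZ)$ correspond to isomorphism classes of pairs $(R,S)$. A point $v$ gives bases of $R/\ZZ$ and $S/\ZZ$, whose structure constants are integer polynomials in $v$. The discriminant of $R$ is a relative invariant $D(v)$ of degree $12$ or $40$.
\item[(P2)] The construction is equivariant. In particular, $g_X$ multiplies the basis vectors by $X^{p_i}$ and $X^{q_j}$, and multiplies $D$ by $X$.
\item[(P3)] If the conics or quadrics of $v$ meet in a finite scheme, then that scheme is $\operatorname{Spec}R$.
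\item[(P4)] A Gorenstein ring has a unique resolvent.
\end{enumerate}

Call a coordinate \emph{critical} if it has level $0$, and \emph{deep} if it has negative level. The critical coordinates are
\[
a_{11}^1,\ a_{13}^2,\ a_{22}^2\quad(n=4),\qquad\qquad a_{14}^1,\ a_{23}^1,\ a_{15}^2,\ a_{24}^2,\ a_{25}^3,\ a_{34}^3,\ a_{35}^4\quad(n=5).
\]
The diagonal torus of $G$ acts on them by linearly independent characters. The weight of any coordinate of positive level is at least that of some critical coordinate. So on $\Poly_n(S_n)$ only deep coordinates can have negative weight. Let $t$ denote $a_{33}^1$ if $n=4$ and $a_{12}^4$ if $n=5$. Its weight $w$ is the largest weight, so $w>0$.

For $f=x^n+c_2x^{n-2}+\dots+c_n$, define $v_f\in V$ by
\begin{gather*}
v_f=(z_1^2+c_2z_1z_3+c_3z_2z_3+c_4z_3^2,\ z_2^2-z_1z_3)\qquad(n=4),\\
r=(z_1,z_2,z_3),\quad r'=(z_2,z_3,z_4),\quad s=(z_1,\,0,\,c_2z_1+c_3z_2+c_4z_3+c_5z_4),\quad l_{45}=0\qquad(n=5).
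\end{gather*}
The equations cut out $f(x)=0$ on the curve $z=(x^{n-2},\dots,x,1)$. So the ring is $\ZZ[x]/(f)$ and $D(v_f)=\disc f$. Here $t=c_n$.

\subsection{Reduction theory}
The next lemma restates the reduction theory of \cite{V} in the form we need.

\begin{lemma}\label{red}
Let $\Omega\subset V(\RR)$ be a compact set on which $0<|D|\le1$. Suppose that $v\in V(\ZZ)\cap g_X\Omega$ gives an order in an $S_n$-field. Then
\[
X\ll_\Omega\Delta\le X,\qquad\lambda_i(R)\asymp_\Omega X^{p_i},\qquad\lambda_j(S)\asymp_\Omega X^{q_j},
\]
and the $G(\ZZ)$-orbit of $v$ meets $g_X\Omega$ in $O(X^\rho)$ points.
\end{lemma}
\begin{proof}
On $\Omega$, the Gram matrices of the two bases stay in a compact set of positive definite matrices. By (P2), the bases attached to $v$ are therefore almost orthogonal, with lengths $\asymp X^{p_i}$ and $\asymp X^{q_j}$. This gives the successive minima. The integer matrices relating two such pairs of bases have $(i,j)$ entries $O(X^{p_i-p_j})$ and $O(X^{q_i-q_j})$. There are $O(X^\rho)$ such pairs of matrices.
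\end{proof}

\subsection{The discriminant in the cusp}
In this subsection and the next, $(p,q)$ lies in $\Poly_4(S_4)$ or $\Poly_5^{\max}$. Let $L\subseteq L'$ be the subspaces of $V$ on which, respectively, the deep coordinates and the coordinates of negative weight vanish. If $n=5$ and $w_{14}^1=0$, put $Y=L'\cap\{a_{14}^1=1\}$. Otherwise put $Y=L'$.

\begin{proposition}\label{irred}
The polynomial $D|_Y$ is irreducible over $\CC$ and involves $t$.
\end{proposition}
\begin{proof}
The polynomial $\disc f$ is irreducible. So exactly one irreducible factor $D_0$ of $D|_{L'}$ is nonconstant on the family $v_f$. It has multiplicity one and involves $t$.

Suppose that $P$ is another irreducible factor. It is an eigenvector for the diagonal torus, and $P(v_{x^n})\ne0$. Only the critical coordinates of $v_{x^n}$ are nonzero, so $P$ contains a monomial $m$ in the critical coordinates. All monomials of $P$ have the character of $m$, and so have total level $0$. A monomial of $P$ with no deep coordinate thus involves only critical ones, and it equals $m$ by independence of their characters. Hence $P|_L$ is a nonzero scalar multiple of $m$, and $D$ vanishes on $L\cap\{a=0\}$ for each coordinate $a$ dividing $m$.

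For $n=4$ this is impossible. The pairs
\[
(z_1z_2-z_3^2,\ z_2^2-z_1z_3),\qquad(z_1^2-z_3^2,\ z_2^2-z_3^2),\qquad(z_1^2-z_2^2+z_3^2,\ z_1z_3)
\]
lie in $L$ and each meets in four distinct points, while $a_{11}^1$, $a_{13}^2$, $a_{22}^2$ vanish in turn.

For $n=5$, consider the following points of $L$, which have $l_{45}=0$.
\[
\begin{array}{c|c|c|c|c}
&r&r'&s&\text{vanishing critical coordinates}\\ \hline
v_1&(z_1,z_2,z_3)&(z_2,z_3,z_4)&(z_2,0,-z_4)&a_{23}^1\\
v_2&(z_1,z_2,z_3)&(z_3,0,z_4)&(z_1,-z_2,-z_4)&a_{15}^2,\ a_{25}^3\\
v_3&(z_1,0,z_4)&(z_2,z_3,0)&(z_1+z_2,-z_3,-z_4)&a_{24}^2,\ a_{34}^3,\ a_{35}^4
\end{array}
\]
Each has $D\neq0$, because \eqref{pf} has exactly five solutions:
\begin{align*}
v_1&:\ (1,0,0,0)\text{ and }(\zeta^3,\zeta^2,\zeta,1)\text{ with }\zeta^4=1;\\
v_2&:\ (1,\pm1,0,0)\text{ and }(\zeta^2,0,\zeta,1)\text{ with }\zeta^3=1;\\
v_3&:\ (1,-1,0,0),\ (\pm1,0,0,1),\ (0,\pm1,1,0).
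\end{align*}
So $m$ is a power of $a_{14}^1$. No other monomial has the character of such a power, so $P=a_{14}^1$ up to a scalar.

If $w_{14}^1=0$, this factor is constant on $Y$, and $D_0|_Y$ is irreducible since $D_0$ is homogeneous. If $w_{14}^1>0$, then $L'$ allows one of $a_{15}^1,a_{24}^1,a_{45}^4$ to be nonzero, because \eqref{bad} fails. In each case we find a point of $L'$ with $a_{14}^1=0$ and $D\ne0$, which rules out $P$. For $a_{15}^1$, interchange the matrix indices $4$ and $5$ in $v_3$. For $a_{24}^1$, interchange the matrix indices $1$ and $2$ in $v_2$. For $a_{45}^4$, take
\[
r=(z_3,z_2,z_3),\qquad r'=(z_2,z_3,0),\qquad s=(z_1,0,z_4),\qquad l_{45}=z_4,
\]
whose solutions are $(1,0,0,0)$, $(-1,0,\pm1,1)$ and $(0,\pm i,0,1)$.
\end{proof}

Write points of $Y$ as $(b,y)$, where $b$ collects the free coordinates of weight zero and $y$ those of positive weight. The coordinates $b$ do not grow with $X$, so we must fix them. Let $v_*=(b_*,y_*)$ be $v_f$ for $f=x^n-x-1$. This polynomial has Galois group $S_n$ and squarefree discriminant $-283$ or $19\cdot151$. Let $Q_0$ be a product of unramified primes at which $f$ displays every cycle type. Then every $v\equiv v_*\pmod{Q_0}$ gives an order in an $S_n$-field.

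\begin{lemma}\label{choose}
There is an integer vector $b\equiv b_*\pmod{Q_0}$ such that $F(y)=D(b,y)$ is coprime to $\partial_tF$ over $\QQ$, and no $\ell^2$ divides all values of $F$.
\end{lemma}
\begin{proof}
If there are no coordinates $b$, this follows from Proposition~\ref{irred} and the choice of $v_*$. In general, the proposition shows that $D=\partial_tD=0$ has codimension at least $2$ in $Y$. So coprimality holds for $b$ outside a proper closed set $Z_1$. The set $Z_2$ of $b$ with $D(b,\cdot)\equiv0$ has codimension at least $2$, and it does not contain $b_*$.

Choose an integer vector $b'$ such that the line $b_*+xb'$ misses $Z_2$ and is not contained in $Z_1$. Along this line, the coefficients of $D(b,\cdot)$ are elements of $\ZZ[x]$ without a common complex zero. The ideal they generate contains a positive integer $Q_1$. Let $x$ be a multiple of $(40!\,Q_0Q_1)^2$ with $b_*+xb'\notin Z_1$. If $\ell\mid40!\,Q_0Q_1$, then $\ell^2\nmid F(y_*)$. For any other $\ell$, the reduction of $F$ is nonzero and has degree less than $\ell$, so it takes a nonzero value.
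\end{proof}

\subsection{Sieving for maximal orders}
Since $F$ is weighted homogeneous, there is a closed box with nonempty interior on which $0<|F|\le1$. Let $\Omega\subset Y(\RR)$ be the product of $\{b\}$ with this box. It depends only on the signs of the weights, so only finitely many $\Omega$ are needed. Put
\[
\mathcal B=\{v\in V(\ZZ)\cap g_X\Omega:\ v\equiv v_*\bmod Q_0\},\qquad W=X^w .
\]
Then $\#\mathcal B\asymp X^{d+\rho}$, where $d=d(p,q)$. Call $v\in\mathcal B$ \emph{admissible} if $\ell^2\nmid D(v)$ for all $\ell\le W$, and no $\ell>W$ divides both $D(v)$ and $\partial_tD(v)$.

\begin{lemma}\label{adm}
A positive proportion of $\mathcal B$ is admissible.
\end{lemma}
\begin{proof}
Let $c_\ell$ be the density of $y$ with $\ell^2\mid F(y)$. By Lemma~\ref{choose} and Hensel's lemma, $c_\ell<1$ and $c_\ell\ll\ell^{-2}$. Fix a large $T$. All sides of the box tend to infinity, so the proportion of $\mathcal B$ with $\ell^2\nmid F$ for all $\ell\le T$ tends to a limit. This limit is at least $\prod_\ell(1-c_\ell)>0$. By Lemma~\ref{ekedahl}, the points at which some $\ell>T$ divides both $F$ and $\partial_tF$ form an arbitrarily small proportion.

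It remains to treat $T<\ell\le W$ with $\ell^2\mid F$ and $\ell\nmid\partial_tF$. Once the other coordinates are fixed, $t$ lies in at most $40$ classes modulo $\ell^2$. It ranges over an interval of length $\asymp W$. The proportion lost is therefore
\[
\ll\sum_{T<\ell\le W}\Big(\frac1{\ell^2}+\frac1W\Big)\ll\frac1T+\frac1{\log W}.\qedhere
\]
\end{proof}

Let $E(X)$ be the number of classes $(R,S)$ arising from admissible $v$ with $D(v)$ not squarefree. By Lemmas~\ref{red} and~\ref{adm}, the estimate
\begin{equation}\label{goal}
E(X)=o(X^d)
\end{equation}
implies that $N_n^{\max}(p,q,M,X)$ counts $\gg X^d$ fields of squarefree discriminant. The matching upper bound is that of \cite{V}.

\begin{lemma}\label{over}
For a pair counted by $E(X)$, with fraction field $K$, the index $m=[\cO_K:R]$ exceeds $1$ and has no prime factor $\le W$. Given $K$ and $m$, there are $O(1)$ such pairs.
\end{lemma}
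\begin{proof}
Suppose that $\ell^2\mid D(v)$. Then $\ell>W$, and adding $\ell$ to $t$ gives a ring whose discriminant is exactly divisible by $\ell$. The two rings agree modulo $\ell$. So $R/\ell R$ is the product of $\mathbb F_\ell[x]/(x^2)$ and an \'etale algebra. Lifting idempotents, $R\otimes\ZZ_\ell$ is the product of a quadratic ring and an \'etale algebra. The quadratic ring is not maximal, since $\ell$ is odd and $\ell^2$ divides its discriminant.

Thus $R\otimes\ZZ_\ell$ is determined by its index and by a rank two factor of $K\otimes\QQ_\ell$, for which there are at most $10$ choices. At most $1/w$ primes divide $m$. Finally, $R$ is Gorenstein, so (P4) determines $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quartic}]
There are $O(Z)$ quartic fields with $\Delta\le Z$ \cite{Bq}. By Lemma~\ref{over},
\[
E(X)\ll\sum_{\ell>W}\ \sum_{m:\,\ell\mid m}\frac X{m^2}\ll\frac{X^{1-w}}{\log X}.
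\]
Since the weights sum to $1$,
\[
d\ge1-w_{11}^2-\rho=1-(2p_1-q_2)-2(p_3-p_1)-(q_2-q_1)=1-(2p_3-q_1)=1-w .
\]
This proves \eqref{goal}.
\end{proof}

\subsection{Computing density functions of quintic fields}
Let $(R,S)$ be a pair with $R$ an order in an $S_5$-field, and write $\lambda_j'=\lambda_j(S)$. It is shown in \cite[\S6]{V} that, in Minkowski bases,
\begin{equation}\label{box}
|a_{ij}^k|\ll W_{ij}^k:=\Delta^{1/2}\lambda_k/(\lambda_i'\lambda_j').
\end{equation}
It is also shown there, using \cite[Lemma 10]{B5}, that $W_{ij}^k\gg1$ for each critical coordinate. The same then holds for every coordinate that is not deep.

The following table matches each of the $13$ deep coordinates $a$ with a critical coordinate $c$. The difference of weights $w(c)-w(a)$ is in parentheses.
\[
\begin{array}{c|l}
c&a\\ \hline
a_{14}^1&a_{24}^1\ (q_2-q_1),\quad a_{34}^1\ (q_3-q_1),\quad a_{45}^1\ (q_5-q_1),\quad a_{15}^1\ (q_5-q_4)\\
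a_{23}^1&a_{35}^1\ (q_5-q_2),\quad a_{25}^1\ (q_5-q_3)\\
a_{15}^2&a_{45}^2\ (q_4-q_1)\\
a_{24}^2&a_{34}^2\ (q_3-q_2)\\
a_{25}^3&a_{45}^3\ (q_4-q_2),\quad a_{25}^2\ (p_3-p_2)\\
a_{35}^4&a_{45}^4\ (q_4-q_3),\quad a_{35}^2\ (p_4-p_2),\quad a_{35}^3\ (p_4-p_3)
\end{array}
\]
Every term of $\rho$ occurs exactly once, except for the three terms $p_j-p_1$. Consequently, on $\Poly_5(S_5)$,
\begin{equation}\label{dform}
d(p,q)=\tfrac12+4p_1-\sum_{(a,c)}\min\{w(c),\,w(c)-w(a)\}.
\end{equation}

\begin{lemma}\label{tail}
The number of pairs $(K,\alpha+\ZZ)$, where $K$ is a quintic $S_5$-field with $\Delta\le Z$ and $\alpha\in\cO_K\setminus\ZZ$ has $|\alpha|\le H$, is $\ll Z^{1/2+\epsilon}H^4$.
\end{lemma}
\begin{proof}
At the cost of a factor $Z^\epsilon$, confine $\Delta$ and all $\lambda_i,\lambda_j'$ to dyadic intervals. Put $A=\prod_{i<j}(\lambda_j/\lambda_i)\prod_{i<j}(\lambda_j'/\lambda_i')$. Adding multiples of shorter basis vectors to longer ones gives $\gg A$ unipotent transformations that preserve \eqref{box} up to a constant. They produce distinct points, since stabilizers in $G(\ZZ)$ are finite. As $\prod W_{ij}^k\asymp\Delta$, the number of fields is
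\[
\ll\frac1A\prod\max\{1,W_{ij}^k\}\ll\frac\Delta A\prod_{\text{deep}}\max\{1,1/W_{ij}^k\}.
\]
By the table, each factor in the last product is $\ll$ its own factor of $A$. This leaves $\Delta\lambda_1^3/(\lambda_2\lambda_3\lambda_4)\asymp\Delta^{1/2}\lambda_1^4$. Each field has $O((H/\lambda_1)^4)$ classes $\alpha+\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quintic}]
(1) Assume \eqref{bad}, and let $R$ be maximal and counted, with $\Delta$ large. By \eqref{box}, the coordinates $a_{45}^k$, $a_{i5}^1$, $a_{24}^1$ and $a_{34}^1$ all vanish. Put $x=a_{14}^1$, and multiply each $a_{ij}^k$ by $x$ to the power
\[
1-\delta_{k1}-\#(\{i,j\}\cap\{4,5\}).
\]
On this subspace the substitution is polynomial. For $x\ne0$ it is given by an element of $G(\QQ)$ that divides $D$ by $x^2$. Hence $D=x^2D_1$, where $D_1$ is a polynomial whose value is the discriminant of an order in the same field. Maximality forces $|x|=1$. Every monomial of $D_1$ has weight $1-2w_{14}^1$, so $\Delta=|D_1|\ll\Delta^{1-2w_{14}^1}$. Thus $\Delta$ is bounded.

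(2) A ring counted by $E(X)$ contains some $\alpha\notin\ZZ$ with $|\alpha|\ll X^{p_1}$, and its field has discriminant at most $X/W^2$. Its index $m$ divides $[\cO_K:\ZZ[\alpha]]\le X^{O(1)}$, so $(K,\alpha)$ leaves $O(X^\epsilon)$ choices for $m$. Lemmas~\ref{over} and~\ref{tail} give $E(X)\ll X^{1/2-w+4p_1+\epsilon}$. Condition \eqref{range} says that $d>\frac12-w+4p_1$, so \eqref{goal} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{first}]
The upper bound is Lemma~\ref{tail}. For the lower bound, join the following points by segments, in order:
\begin{gather*}
\tfrac1{40}(5,5,5,5;12,12,12,12,12),\qquad\tfrac1{30}(3,4,4,4;9,9,9,9,9),\qquad\tfrac1{14}(1,2,2,2;4,4,4,4,5),\\
\tfrac1{18}(1,2,3,3;4,5,5,6,7),\qquad\tfrac1{20}(1,2,3,4;4,5,6,7,8).
\end{gather*}
All weights are nonnegative on the first segment, and $w_{14}^1=0$ on the others. So the path lies in $\Poly_5^{\max}$. On each segment, every minimum in \eqref{dform} has an argument that vanishes at both ends. Hence $d=\frac12+4p_1$ along the path, and \eqref{range} holds. Apply Theorem~\ref{quintic}(2) at the point with $p_1=\theta$.
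\end{proof}

\section{Successive minima of fields of arbitrary degree}

\subsection{Setup}
Let $\alpha\in\cO_K$ generate $K$, and let $P_k$ be the $\QQ$-span of $1,\alpha,\dots,\alpha^k$. By \cite[Theorem 13]{Ma}, $\cO_K$ has a basis $\phi_k(\alpha)/m_k$, where $0\le k<n$, the polynomial $\phi_k\in\ZZ[x]$ is monic of degree $k$, and $m_k\mid m_{k+1}$. The $m_k$ are the elementary divisors of $\cO_K/\ZZ[\alpha]$. Let $\tau_k$ be the minimum of $|\phi(\alpha)|$ over monic $\phi\in\RR[x]$ of degree $k$. The Gram--Schmidt lengths of the basis are $\tau_k/m_k$. Minkowski's second theorem for $P_j\cap\cO_K$ gives
\begin{equation}\label{covol}
\lambda_1\cdots\lambda_j\ll_n\prod_{k=1}^j\frac{\tau_k}{m_k},\qquad\text{with $\asymp_n$ if }F_j=P_j .
\end{equation}

\subsection{Local inequalities}
The numbers $\mu_i$ below extend Bhargava's $P$-sequences \cite{BP}. They are superadditive, and Johnson \cite{Jo} observed that not every superadditive sequence is a $P$-sequence. We need a restriction that is linear, so that it survives summation over places.

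\begin{lemma}\label{local}
Let $k$ be complete for a discrete valuation $v$, with valuation ring $O$ and uniformizer $\varpi$. Let $E$ be the set of roots of a separable polynomial over $k$ of degree at least $7$. Let $\mu_i$ be the largest integer such that some monic $\phi\in k[x]$ of degree $i$ has $v(\phi)\ge\mu_i$ on $E$. Then
\[
\mu_1+\mu_5+\mu_6\ge3\mu_2+2\mu_3 .
\]
\end{lemma}
\begin{proof}
An affine change of variable adds a fixed multiple of $i$ to $\mu_i$, which does not affect the claim. So assume that $E$ is integral and $\mu_1=0$. Put $a=\mu_2$ and $b=\mu_3$. Multiplying polynomials gives $a\le b$, $\mu_5\ge a+b$ and $\mu_6\ge\max\{3a,2b\}$. These prove the claim if $b=a$ or $b\ge2a$. We may therefore assume $2\le a<b$.

Let $\phi_2,\phi_3$ attain $\mu_2,\mu_3$. Replacing their nonintegral roots by $0$, we may take them in $O[x]$. Bars denote reduction modulo $\varpi$.

\emph{Case 1: $\bar\phi_2$ has two distinct roots in the residue field.} Then $\phi_2=(x-c_1)(x-c_2)$ and $E=E_1\sqcup E_2$, with $v(x-c_i)\ge a$ on $E_i$. Both parts are nonempty, since $\mu_1=0$. So $\bar c_1$ and $\bar c_2$ are roots of the cubic $\bar\phi_3$, and one of them, say $\bar c_2$, is simple. It lifts to a root $c\in O$ of $\phi_3$, and $v(x-c)\ge b$ on $E_2$. The polynomial $(x-c_1)^3(x-c)^2$ shows that $\mu_5\ge\min\{3a,2b\}$. Hence $\mu_5+\mu_6\ge3a+2b$.

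\emph{Case 2: $\bar\phi_2$ is irreducible.} Then it divides $\bar\phi_3$. Hensel's lemma gives $\phi_3=(x-c)\psi$, with $x-c$ a unit on $E$. The quadratic $\psi$ shows that $a\ge b$, a contradiction.

\emph{Case 3: $\bar\phi_2$ is a square.} After a translation, $\bar\phi_2=x^2$. If $\varpi^2\mid\phi_2(0)$, then $E/\varpi$ is integral because $a\ge2$, contrary to $\mu_1=0$. So $\phi_2$ is Eisenstein, and $v(x)=\frac12$ on $E$. Thus $v(x-\beta)\le\frac12$ on $E$ whenever $v(\beta)\ne\frac12$. If $\phi_3$ were irreducible, its roots would have valuation in $\frac13\ZZ$, and we would get $b\le\frac32$. Hence $\phi_3=(x-c)\psi$ with $c\in O$, and $v(\psi)\ge b-\frac12$ on $E$. The polynomials $x\psi^2$ and $\psi^3$ give $\mu_5\ge2b-1$ and $\mu_6\ge3b-2\ge3a+1$.
\end{proof}

\begin{lemma}\label{arch}
If $n\ge7$, then $\tau_1\tau_5\tau_6\ll_n\tau_2^3\tau_3^2$.
\end{lemma}
\begin{proof}
Let $E\subset\CC$ be the set of conjugates of $\alpha$. Then $\tau_k\asymp\min_\phi\max_E|\phi|$, where $\phi$ runs over monic complex polynomials of degree $k$. Let $\psi_k$ attain this minimum. By homogeneity, assume that $E$ has diameter $1$, so that all $\tau_k\ll1$. Since $\tau_6\ll\min\{\tau_2^3,\tau_3^2\}$, it suffices to show that $\tau_5\ll\max\{\tau_2^3,\tau_3^2\}$. We may assume that $\tau_2$ is small.

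Write $\psi_2=(x-c_1)(x-c_2)$. Every point of $E$ lies within $O(\tau_2^{1/2})$ of $c_1$ or $c_2$. Hence $|c_1-c_2|\ge\frac12$, and $E$ splits into nonempty sets $E_1,E_2$ with $|x-c_i|\ll\tau_2$ on $E_i$. One of the open discs of radius $\frac14$ about $c_1$ and $c_2$, say the second, contains at most one root of $\psi_3$. If $c$ is the root of $\psi_3$ nearest to $c_2$, then $|x-c|\ll\tau_3$ on $E_2$. Now use $(x-c_1)^3(x-c)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{ineq} and Corollary~\ref{fail}}
\begin{proof}[Proof of Theorem~\ref{ineq}]
Suppose that $\lambda_3>C\lambda_1^2$ and $\lambda_1\lambda_5\lambda_6>C\lambda_2^3\lambda_3^2$, with $C$ large in terms of $n$. We have $\lambda_1\le\lambda_2$, and \eqref{lenstra} gives $\lambda_6\ll\lambda_3^2$ and $\lambda_5\ll\lambda_2\lambda_3$. It follows that $\lambda_5\gg C\lambda_2^2$ and $\lambda_6\gg C\lambda_2\lambda_3$. By \eqref{flag},
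\[
F_1F_1\subseteq F_2,\qquad F_2F_2\subseteq F_4,\qquad F_2F_3\subseteq F_5 .
\]
The element $\alpha=x_1$ generates $K$, by primitivity. Comparing dimensions gives $F_2=P_2$ and $F_4=P_4$. So $F_3=P_2+\QQ\phi(\alpha)$ with $\deg\phi\in\{3,4\}$. If $\deg\phi=4$, then $F_2F_3=P_6$, which is too large to lie in $F_5$. Hence $F_k=P_k$ for $k\le4$.

By \eqref{covol}, $\lambda_k\asymp\tau_k/m_k$ for $k\le4$, and $\lambda_5\lambda_6\ll\tau_5\tau_6/(m_5m_6)$. Over $\QQ_\ell$, the conjugates of $\alpha$ have $\mu_i=v_\ell(m_i)$. So Lemma~\ref{local} gives $m_2^3m_3^2\mid m_1m_5m_6$. With Lemma~\ref{arch} we obtain $\lambda_1\lambda_5\lambda_6\ll_n\lambda_2^3\lambda_3^2$, a contradiction.

For a cover, let $F_k$ be the generic fiber of $\bigoplus_{i\le k}\cO(-e_i)$, and let $1,\alpha$ span $F_1$. If $e_i+e_j<e_{k+1}$, then $F_iF_j\subseteq F_k$. If both inequalities of the theorem fail, the argument above, using $e_{i+j}\le e_i+e_j$, again gives $F_k=P_k$ for $k\le4$. Let $\delta_k$ be the sum, over all points of $\PP^1$, of the numbers $\mu_k$ attached to the conjugates of $\alpha$. Since $C$ is smooth, $\pi_*\cO_C$ is integrally closed. Its subbundle with generic fiber $P_j$ therefore has degree $\delta_1+\dots+\delta_j$. This is at most $-(e_1+\dots+e_j)$, with equality for $j\le4$. So $\delta_k=-e_k$ for $k\le4$, and $\delta_5+\delta_6\le-e_5-e_6$. Summing Lemma~\ref{local} over all points gives $e_1+e_5+e_6\le3e_2+2e_3$, a contradiction.
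\end{proof}

\begin{proof}[Proof of Corollary~\ref{fail}]
The sequence $(4,6,9,12,\dots)$ is increasing and subadditive. It has $9>2\cdot4$ and $4+15+18>3\cdot6+2\cdot9$. This proves (2). Scale this sequence into $\Len_n$, and let $p$ be any nearby interior point. Theorem~\ref{ineq} gives $N_n^{\max}(p,M,X)\ll1$.

To produce orders we use the construction of \cite{V0}. Fix an integral generator $\beta$ of an $S_n$-field. Choose $\eta>0$ so that the sequence $p_i-\eta$ is still positive and subadditive. For every integer $m\ge1$, the lattice
\[
\ZZ+\sum_{i=1}^{n-1}\ZZ\,m\,2^{\lceil(p_i-\eta)\log_2X\rceil}\beta^i
\]
is an order. For a small constant $c$, those with $cX^\eta\le m\le2cX^\eta$ are counted by $N_n(p,M,X)$. They have distinct discriminants.
\end{proof}

\subsection{The upper bound near the monogenic vertex}
From now on $p$ lies in a small neighborhood $U$ of the monogenic vertex. Put
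\[
u_k=kp_1-p_k,\qquad |u|=\sum_{k=1}^{n-1}u_k=\tbinom n2p_1-\tfrac12,\qquad\nu=\tfrac12n(n+1).
\]
The exponent in Theorem~\ref{mono} is then
\begin{equation}\label{expo}
\tfrac12+p_1+p_{n-2}=(\nu-1)p_1-|u|-u_{n-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mono}(1)]
By \eqref{lenstra} we may assume that all $u_k\ge0$. By dyadic summation, it suffices to count fields with $\Delta\asymp X$ and $\lambda_k\asymp X^{p_k}$. On $U$ we have $p_1+p_k<p_{k+2}$. So \eqref{flag} gives $F_k=P_k$ for all $k$, with $\alpha=x_1$, and hence $\tau_k\asymp m_kX^{p_k}$.

Put $H=X^{p_1}$. The integer translates of $\alpha$ by at most $H$ give $\gg H$ minimal polynomials $f$. They have the same $m_k$ and $\tau_k$, and $g(x)=H^{-n}f(Hx)$ has bounded roots. We count the $f$ with given $I=\prod m_k$ and $m=m_{n-2}$. Here $m\mid I$ and $I\ll X^{|u|}$.

\emph{Local conditions.} For a spanning tree $T$ on the roots of a polynomial, let $\Pi_T$ be the product of the distances along its edges. If $\phi$ is monic of degree $n-2$ and $\alpha_1,\dots,\alpha_{n-1}$ are distinct, then
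\[
\sum_j\frac{\phi(\alpha_j)}{\prod_{i\ne j}(\alpha_j-\alpha_i)}=1 .
\]
Thus any $n-1$ roots carry a star whose edge lengths have product $\ll\max_j|\phi(\alpha_j)|$, with constant $1$ in the $\ell$-adic case. We attach the remaining root by one more edge. If $\ell\mid I$, then two roots are at $\ell$-adic distance less than $1$, and we take theirs as the extra edge. We obtain the following conditions.
\begin{enumerate}
\item[$(\infty)$] $|\disc g|^{1/2}\asymp IX^{-|u|}$, and $\Pi_T\ll mX^{-u_{n-2}}$ for some tree on the roots of $g$.
\item[$(\ell)$] For $\ell\mid I$, the ring $\ZZ_\ell[x]/(f)$ has index $|I|_\ell^{-1}$ in its normalization, and $\Pi_T<|m|_\ell$ for some tree on the $\ell$-adic roots of $f$.
\end{enumerate}

\emph{Local measures.} We use the change of variables from Serre's mass formula \cite{Se}. Let $A$ be one of the $O(1)$ \'etale $\QQ_\ell$-algebras of degree $n$, and give $\cO_A$ measure $|\disc A|_\ell^{1/2}$. A lattice with basis $(\beta_j)$ then has measure $|\det\sigma_i(\beta_j)|_\ell$, and the characteristic polynomial map has Jacobian $|\disc f|_\ell^{1/2}$.

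Fix $T$ and the lengths of its edges, in $O(v_\ell(I)^n)$ ways. The elements of $\cO_A$ whose edges have at most these lengths form a lattice $\Lambda$. Row operations along $T$ show that $\Lambda$ has measure at most $\Pi_T<|m|_\ell$. The corresponding $f$ therefore have measure at most
\[
|I|_\ell\,\frac{|\disc A|_\ell}{[\cO_A:\Lambda]}<|Im|_\ell .
\]
Both sides are integer powers of $\ell$, so we gain a factor $\ell$. Condition $(\ell)$ thus has measure $\ll v_\ell(I)^n|Im|_\ell/\ell$.

Over $\RR$, fix the edge lengths up to a factor $2$, in $O(X^\epsilon)$ ways. The same row operations show that the resulting convex body has volume $\ll\Pi_T$. So $(\infty)$ has measure $\ll ImX^{-|u|-u_{n-2}+\epsilon}$. The product of all the measures is $\ll X^{-|u|-u_{n-2}+\epsilon}/\rad I$.

\emph{Counting.} By Krasner's lemma, the conditions $(\ell)$ are congruences modulo $I^{O(1)}$. Condition $(\infty)$ is semialgebraic of bounded complexity. By Davenport's lemma \cite{Da}, the number of $f$ in each residue class is the expected volume plus $O(H^{\nu-1})$. We sum over $I$ and $m\mid I$, using $\sum_{I\le X}1/\rad I\ll X^\epsilon$. The number of $f$ is
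\[
\ll H^\nu X^{-|u|-u_{n-2}+\epsilon}+H^{\nu-1}X^{O_n(|u|)} .
\]
The second term is negligible when $U$ is small. Divide by $H$ and use \eqref{expo}.
\end{proof}

\subsection{The lower bound near the monogenic vertex}
Our construction is an arithmetic version of the use of singular curves on Hirzebruch surfaces in \cite{VV}. Call a nondecreasing sequence $(\mu_0,\mu_1,\dots)$ \emph{split} if it is obtained from copies of $(0)$ by two operations. The first is \emph{shearing}, $\mu_i\mapsto\mu_i+i$. The second is \emph{merging}, which forms the sorted union of two sequences.

For $\ell>n^2$, each split sequence of length $n$ is the sequence $v_\ell(m_k)$ of a polynomial with distinct roots in $\ZZ_\ell$. Indeed, multiplying the roots by $\ell$ shears the sequence. Uniting two sets of roots with disjoint reductions merges the elementary divisors. By Hensel's lemma, the sequence persists throughout a residue class modulo $\ell^{C}$, where $C$ depends only on the sequence.

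\begin{lemma}\label{build}
Fix finitely many split sequences $\mu^{(j)}$ of length $n$ with $\mu_1^{(j)}=0$, and a constant $C$. Suppose that $u=\sum s_j\mu^{(j)}$ with $s_j\ge0$ small. Let $b_j\asymp X^{s_j}$ be distinct primes, each larger than a constant depending on $n$. Let $\mathcal E_j$ be a union of classes modulo $b_j^C$, of density $\kappa_j$, consisting of polynomials with sequence $\mu^{(j)}$.

Then $\gg X^{\nu p_1}\prod\kappa_j$ monic polynomials $f\in\bigcap\mathcal E_j$ have roots $\ll X^{p_1}$ and define fields counted by $N_n^{\max}(p,M,X)$. For these, $m_k=\prod_jb_j^{\mu_k^{(j)}}$ and $F_1=P_1$.
\end{lemma}
\begin{proof}
Define $m_k$ by the stated formula, and define $H\asymp X^{p_1}$ by $H^{\binom n2}=X^{1/2}\prod m_k$. Require $H^{-n}f(Hx)$ to lie in a fixed closed box on which $0<|\disc|\le1$. By \cite{BSW} there is a monic polynomial of degree $n$ with squarefree discriminant and Galois group $S_n$. As before, it provides a congruence condition to a fixed modulus that forces the group $S_n$. It also shows that no prime obstructs squarefreeness.

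Put $Q=\prod b_j^C$. Since the $s_j$ are small, $Q^n\le H^{1/6}$. Each class modulo $Q$ contains $\asymp H^\nu/Q^n$ of our polynomials. We remove those with $\ell^2\mid\disc f$ for some $\ell\nmid Q$. As in Lemma~\ref{adm}, the primes $\ell\le T$ leave a proportion bounded below independently of $T$. The primes $T<\ell\le H^{1/4}$ remove a proportion $O(1/T)$, because $Q\ell^2\le H$. By \cite[Theorem 1.5]{BSW}, only $O(H^{\nu-1/5+\epsilon})$ monic polynomials with roots $\ll H$ have $\ell^2\mid\disc f$ for some $\ell>H^{1/4}$. So a positive proportion survives in each class.

The survivors have the stated $m_k$, and so $X\ll\Delta\le X$. They have $\tau_k\asymp H^k$. The Gram--Schmidt lengths $\tau_k/m_k\asymp X^{p_k}$ increase with $k$ by powers of $X$. Hence $\lambda_k\asymp X^{p_k}$ and $F_k=P_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}(2)]
For $1\le j\le n-2$, put $s_j=2p_j-p_{j-1}-p_{j+1}\ge0$ and $\mu^{(j)}_k=\max\{0,k-j\}$. Then $u=\sum s_j\mu^{(j)}$. Let $\mathcal E_j$ consist of the polynomials with all roots in $\ZZ_{b_j}$, of which $j$ are units distinct modulo $b_j$, and $n-j$ are multiples of $b_j$ distinct modulo $b_j^2$. These have sequence $\mu^{(j)}$. The Jacobian formula gives $\kappa_j\gg b_j^{-(n-j)-\binom{n-j}2}$.

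There are $\gg X^{\sum s_j-\epsilon}$ choices of the primes $b_j$. Since $F_1=P_1$ and $m_1=1$, the field determines a root $\alpha$ of $f$ up to sign and integer translation. So it determines the $m_k$, and hence the $b_j$. The repeated root of $f$ modulo $b_j$ is $0$, which fixes the translation modulo $\prod b_j$. Each field thus arises $O(X^{p_1}/\prod b_j)$ times. The number of fields is therefore $\gg X^{e-\epsilon}$, where
\[
e=(\nu-1)p_1-\sum_j\Big(\tbinom{n-j}2+n-j-2\Big)s_j=(\nu-1)p_1-|u|-u_{n-2}.
\]
By \eqref{expo}, this matches the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}(3)]
Necessity follows from \eqref{lenstra} and Theorem~\ref{ineq}, since $p_3>2p_1$ on $U$ when $n=7$. For $p\in U$, membership in $\Len_n$ means that $u$ is superadditive. The extra condition for $n=7$ reads
\begin{equation}\label{cut}
u_5+u_6\ge3u_2+2u_3 .
\end{equation}
By Lemma~\ref{build}, it suffices to write each such $u$ as a nonnegative combination of split sequences.

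Let $n=7$. The cone of superadditive sequences $(0,0,u_2,\dots,u_6)$ has $13$ extreme rays. One is $(0,0,2,3,4,5,6)$. The others are the following merges, with bars separating the merged sequences:
\begin{gather*}
01|0|0|0|0|0,\qquad 01|01|0|0|0,\qquad 01|01|01|0,\qquad 012|01|01,\qquad 012|012|0,\qquad 012|02|02,\\
0123|013,\qquad 0124|024,\qquad 0123|012,\qquad 01234|02,\qquad 01234|03,\qquad 0246|036 .
\end{gather*}
To check the list, note that any extreme ray other than the first two displayed has $u_6=\max\{u_2+u_4,2u_3\}$, and has $u_5$ equal to $u_6$ or to $\max\{u_4,u_2+u_3\}$. It then remains to subdivide the cone $0\le u_2\le u_3\le u_4$, $2u_2\le u_4$ by the planes $u_2+u_4=2u_3$ and $u_4=u_2+u_3$.

The twelve displayed sequences are split: each block is an arithmetic progression or the shear of $001$ or $0001$. The ray $(0,0,2,3,4,5,6)$ lies on exactly four facets. Its four neighbors are the last four sequences displayed, and they satisfy \eqref{cut} with equality. So the twelve sequences generate the part of the cone where \eqref{cut} holds.

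If $n\le6$, append large terms to $u$ to obtain a superadditive sequence of length $7$ satisfying \eqref{cut}. Decompose it as above and truncate. By induction on its construction, a split sequence remains split when its last term is deleted.
\end{proof}

\end{document}
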